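\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\bind}{bind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\E}{\mathbb E}
\title{\Large\bfseries A sharp binding number threshold for powers of Hamilton cycles and clique factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Woodall proved in 1973 that binding number $3/2$ forces a Hamilton cycle. We determine the corresponding threshold for every sufficiently high power. For all large $r$ and all $\gamma>0$, every large graph with binding number at least $r-1+\gamma$ contains the $(r-1)$th power of a Hamilton cycle, and indeed of a cycle of every large length. In particular, it has a $K_r$-factor when $r$ divides its order. The constant $r-1$ is best possible. For large $r$, this strengthens the asymptotic forms of the Hajnal--Szemer\'edi and P\'osa--Seymour theorems, and it gives a spanning counterpart of Brandt's conjecture.
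\end{abstract}

\textbf{Keywords:} Binding number; Power of a Hamilton cycle; Clique factor; Brandt's conjecture

\textbf{MSC 2020:} 05C35; 05C45; 05C70.

\section{Introduction}

Graphs in this paper are finite, without loops or multiple edges. Write $N_G(S)$ for the set of vertices of $G$ that have a neighbor in $S$. Woodall's binding number is
\[
\bind(G)=\min\bigl\{|N_G(S)|/|S|:\ S\ne\varnothing,\ N_G(S)\ne V(G)\bigr\}.
\]
It was designed to force spanning subgraphs, and the classical results are as follows.

\begin{theorem}[Anderson~\cite{Anderson}; Woodall~\cite{Woodall}; Shi~\cite{Shi}]\label{thm:classical}
A graph $G$ of even order with $\bind(G)\ge4/3$ has a perfect matching. A graph $G$ with $\bind(G)\ge3/2$ has a cycle of each length between $3$ and $|G|$.
\end{theorem}

For larger cliques, attention has centered on finding a single copy. Improving a bound of Lyle and Goddard~\cite{LG}, Lin and Yang recently proved a conjecture of Brandt.

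\begin{theorem}[Lin--Yang~\cite{LY}]\label{thm:LY}
If $r\ge6$ and $\bind(G)>r-2$, then $G$ contains $K_r$.
\end{theorem}

The spanning objects that correspond to $K_r$ are the \emph{$K_r$-factor}, a partition of the vertex set into $r$-cliques, and the \emph{$(r-1)$th power of a Hamilton cycle}, a cyclic ordering of the vertices in which any $r$ consecutive vertices form a clique. Their minimum degree threshold is known.

\begin{theorem}[Hajnal--Szemer\'edi~\cite{HS}; Koml\'os--S\'ark\"ozy--Szemer\'edi~\cite{KSS}]\label{thm:degree}
Let $G$ have order $n$ and $\delta(G)\ge(1-1/r)n$. If $r$ divides $n$, then $G$ has a $K_r$-factor. If $n$ is large in terms of $r$, then $G$ contains the $(r-1)$th power of a Hamilton cycle.
\end{theorem}

Since $\bind(G)\ge c$ gives $\delta(G)\ge(1-1/c)n$, binding number $r$ suffices for both conclusions. Slightly unbalanced complete $r$-partite graphs show that no constant below $r-1$ suffices. The lower bound is not the truth for $r=2$, where the constants in Theorem~\ref{thm:classical} are optimal. Nor is it the truth for $r=3$: replace each vertex of $C_5$ by an independent set of size $b$, and join the result to a clique of order just below $5b/2$. The binding number tends to $13/6$, but there is no triangle factor.

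We prove that $r-1$ is the correct threshold for all large $r$.

\begin{theorem}\label{thm:main}
There is $r_0$ such that for all $r\ge r_0$ and $\gamma>0$ there is $n_0$ with the following property. If $\bind(G)\ge r-1+\gamma$, then $G$ contains the $(r-1)$th power of a cycle of length $t$ whenever $n_0\le t\le|G|$. In particular, if $|G|\ge n_0$, then $G$ contains the $(r-1)$th power of a Hamilton cycle, and a $K_r$-factor when $r$ divides $|G|$. In each statement the constant $r-1$ is best possible.
\end{theorem}

The condition $\delta(G)\ge(1-1/r+\gamma)n$ implies $\bind(G)\ge\delta(G)/(n-\delta(G))\ge r-1+\gamma$. Thus Theorem~\ref{thm:main} contains the asymptotic form of Theorem~\ref{thm:degree} for $r\ge r_0$. Its hypothesis is much weaker: all degrees may be close to $(1-1/(r-1))n$, the Tur\'an threshold for one copy of $K_r$. We have not optimized $r_0$, and we do not decide whether $\bind(G)>r-1$ suffices.

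Let us mention the closest related work. Katerinis and Woodall~\cite{KW} found binding conditions for regular factors. Knierim and Su~\cite{KS} obtained $K_r$-factors below the degree threshold when the independence number is sublinear, whereas ours may be close to $n/r$. Lang and Sanhueza-Matamala~\cite{LSM} gave a general criterion for powers of Hamilton cycles, which requires a structure that survives the deletion of a small proportion of the edges at each vertex. The binding number can depend on a set of only $O(n)$ edges, and our proof has to use such edges.

We use the following notation. We write $\ov G$ for the complement, $N[v]$ and $N[S]$ for closed neighborhoods, $d(u,v)=|N(u)\cap N(v)|$, $S+x=S\cup\{x\}$, and $f(X)=\sum_{x\in X}f(x)$. Throughout, $r$ is large, $0<\gamma\le1$, and
\[
\varepsilon=\frac1{r-1},\qquad \beta=r^{-1/250},\qquad \eta=\beta^{1/4}.
\]
The order of the graph under discussion is written as $rk=(r-1)D$, so $D=(1+\varepsilon)k$. The real number $k$ is always large in terms of $r$ and $\gamma$. \emph{We write $o(x)$ for a quantity of absolute value at most $r^{-c}x$, where $c>0$ is an absolute constant.} We write $X\approx Y$ if $|X\triangle Y|=o(k)$, and ``almost all'' means all but $o(k)$. A \emph{chain} in $G$ is a sequence of at least $2r-2$ distinct vertices in which any $r$ consecutive ones form a clique. Its \emph{ends} are the sequences of its first $r-1$ and last $r-1$ vertices.

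Section~\ref{sec:prelim} collects basic tools. Section~\ref{sec:frames} reduces the complement of $G$ to structures of bounded size, called frames, and proves a selection lemma for independent sets. Section~\ref{sec:main} proves three auxiliary theorems and then Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Following Lin and Yang~\cite{LY}, call a pair $(X,Y)$ of nonempty, possibly overlapping, vertex sets \emph{cross-complete} if all distinct $x\in X$ and $y\in Y$ are adjacent. The next lemma is essentially theirs.

\begin{lemma}\label{lem:bind}
Let $|G|=n$, $\bind(G)\ge r-1+\gamma$, $H=\ov G$, and $k'=n/(r+\gamma)$.\\
{\rm(i)} $|N_H[v]|\le n/(r-1+\gamma)$ for every vertex $v$.\\
{\rm(ii)} If $(X,Y)$ is cross-complete in $H$ and $1\le c\le r-1+\gamma$, then $c|X|+|Y|\le(c+1)k'$.\\
{\rm(iii)} Every induced subgraph $G'$ of $G$ with $|G'|\ge(r+\gamma/2)k'$ has $\bind(G')\ge r-1+\gamma/2$.
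\end{lemma}
\begin{proof}
A cross-complete pair has $N_G(X)\cap Y=\varnothing$, so $(r-1+\gamma)|X|+|Y|\le n$. The pair $(N_H[v],\{v\})$ gives (i). In (ii) we may assume $|X|\ge|Y|$, and then $(c|X|+|Y|)/(c+1)$ is nondecreasing in $c$. For (iii), apply (ii) with $c=r-1+\gamma/2$ and $Y=V(G')\setminus N_{G'}(X)$.
\end{proof}

A \emph{transversal} of a family of disjoint sets consists of one vertex from each set.

\begin{lemma}[Haxell~\cite{Haxell}; Aharoni--Berger--Ziv~\cite{ABZ}]\label{lem:IT}
Let a graph of maximum degree at most $\Delta$, where $\Delta$ is a positive integer, be partitioned into sets of size $2\Delta$. Then it has an independent transversal. Moreover, some random independent transversal contains each vertex with probability $1/(2\Delta)$.
\end{lemma}

A \emph{$\kappa$-bundle} is a star with $\kappa$ edges or a matching with $\kappa$ edges. The next lemma is a variant of the standard crown decomposition.

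\begin{lemma}\label{lem:bundle}
Every graph has a vertex partition $S\cup W\cup Y$ with $N(Y)\subseteq S$ and $|Y|\ge\kappa|S|$ such that the graph contains $|S|+\lfloor|W|/(2\kappa(\kappa+1))\rfloor$ vertex-disjoint $\kappa$-bundles.
\end{lemma}
\begin{proof}
Given $S$, let $Y$ and $W$ be the sets of isolated and nonisolated vertices left after deleting $S$. Choose $S$ to minimize $(\kappa+1)|S|+|W|$. Removing a subset $S'$ from $S$ adds at most $|S'|+|N(S')\cap Y|$ vertices to $W$, so $|N(S')\cap Y|\ge\kappa|S'|$. Hall's theorem gives $|S|$ disjoint stars, each with $\kappa$ leaves in $Y$. Adding the vertices of a maximal matching of $W$ to $S$ makes $W$ empty. Hence that matching has at least $|W|/(2\kappa+2)$ edges.
\end{proof}

An \emph{array} consists of $p$ rows of $b$ entries. A \emph{section} takes one entry from each row.

\begin{lemma}\label{lem:array}
{\rm(i)} Let $\mathcal F\subseteq E_1\times\dots\times E_p$ have density $d$, and fill row $i$ with independent uniform elements of $E_i$. Then all sections lie in $\mathcal F$ with probability at least $d^{b^p}$.\\
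{\rm(ii)} Let $|E|$ be large in terms of $p,b,K$ and $\mu>0$. Suppose that a proportion at least $1-\mu$ of the $p$-subsets of $E$ are good, and that the orderings of the good sets are colored with $K$ colors. Then all but $10\mu|E|$ elements can be partitioned into arrays, in each of which all sections are good and have the same color.
\end{lemma}
\begin{proof}
Part (i) follows by applying Jensen's inequality once for each row, as in~\cite{Erdos}. For (ii), apply the weak hypergraph regularity lemma~\cite{Chung} to the good sets, with a parameter $\zeta$ that is small in terms of $\mu$ and $p$. A proportion at least $1-3\mu$ of the $p$-sets of parts are $\zeta$-regular with density at least $1/2$. By random grouping, disjoint such $p$-sets cover all but a proportion $4\mu$ of the parts. Within a group, any subsets of relative size at least $\zeta$ span density at least $1/3$. So (i), applied to the most frequent color, lets us remove arrays greedily until less than this proportion remains.
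\end{proof}

\section{Frames and auxiliary lemmas}\label{sec:frames}

The complement of $G$ may contain near-cliques with more than $k$ vertices. To cover one, a chain must use the few edges of $G$ inside it. We record these edges as \emph{special pairs}.

A \emph{gadget} is a set of four vertices with special pairs that form either a claw $K_{1,3}$ or a perfect matching. Its vertices are called \emph{leaves}, except for the \emph{center} of a claw. A \emph{bridge} is a set of two vertices forming a special pair. An \emph{item} is a gadget, a bridge or a single vertex. In a graph of order $rk$, a vertex $a$ is \emph{popular} if $d(a,z)\ge0.995k$ for at least $0.95k$ vertices $z$.

A \emph{frame} is a graph $R$ of order $rk$, partitioned into items that are cliques of $R$, which also has a partition $L\cup C_1\cup\dots\cup C_m$ with the following properties. We call the $C_i$ \emph{clusters}.
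\begin{itemize}
\item[(F1)] $|N[v]|<D$ for all $v$.
\item[(F2)] Each bridge lies in $L$ and each gadget lies in a cluster. If $C_i$ contains $\nu_i$ gadgets and $Z_i$ is the set of its other vertices, then $|Z_i|\ge(1-\eta)k$ and $|C_i|-\nu_i=|Z_i|+3\nu_i<k$.
\item[(F3)] A vertex of $C_i$ has at most $0.03k$ neighbors outside $C_i$, and at most $3\eta k$ unless it is a center. A vertex of $L$ has at most $0.99k$ neighbors in $C_i$.
\item[(F4)] For $v\in L$, the set $N[v]$ spans at most $(1-\beta/2)k^2/2$ edges.
\item[(F5)] Each vertex is adjacent to at most $5\eta k$ leaves.
\item[(F6)] Each popular vertex $a$ has a set $A(a)$ with
\[
\{z\in L:d(a,z)\ge0.8k\}\subseteq A(a)\subseteq\{z\in L:d(a,z)\ge0.6k\}.
\]
If two such sets are disjoint, each has size at least $k/2$, and their total size is at least $2k$, then a bridge joins them.
\end{itemize}

Suppose that $V(G)$ is partitioned into items. The graph \emph{spanned} by some of the items is the subgraph of $\ov G$ induced on their vertices, with each item made into a clique.

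\begin{lemma}\label{lem:sample}
Let $\mu>0$, let $p$ be large in terms of $r,\gamma,\mu$, and let $G$ be a sufficiently large graph with $\bind(G)\ge r-1+\gamma$. There is a partition of $V(G)$ into items, whose special pairs are edges of $G$, such that the following holds for any set of at most $2r$ vertices, called roots. With probability at least $1-\mu$, a sequence of $p$ independent uniform items has no repetition, avoids the roots, and spans a frame $R$ in which each root has fewer than $|R|/(r-1)$ neighbors in $\ov G$.
\end{lemma}
\begin{proof}
Work in $H=\ov G$, of order $rk$, with $k'$ as in Lemma~\ref{lem:bind}.

\smallskip\noindent\emph{Clusters.} We use a sparse--dense decomposition in the manner of Reed~\cite{Reed}. Call $v$ \emph{dense} if $K=N[v]$ spans at least $(1-\beta)k^2/2$ edges. Then $|K|\ge(1-\beta)k$ and
\begin{equation}\label{eq:dense}
\sum_{z\in K}\bigl(D-|N[z]\cap K|\bigr)\le2\beta k^2.
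\end{equation}
This bounds both the number of nonedges in $K$ and the number of edges leaving $K$. Thus two such sets satisfy $|K\cap K'|\,|K\setminus K'|\le4\beta k^2$, and one of the two factors is at most $9\beta k$. Take a maximal family $K_1,\dots,K_m$ of such sets with pairwise intersections of size at most $9\beta k$. Put
\[
C_i=\{z:|N[z]\cap K_i|\ge0.98k\},\qquad C_i^\circ=\{z:|N[z]\cap K_i|\ge(1-\eta)k\}.
\]
The $C_i$ are disjoint by the degree bound, and they contain all dense vertices by maximality. Let $L$ consist of the remaining vertices. From \eqref{eq:dense},
\[
|K_i\setminus C_i^\circ|\le2\eta^3k,\qquad |C_i\setminus K_i|\le3\beta k,\qquad |C_i\setminus C_i^\circ|\le3\eta^3k.
\]
Hence vertices of $C_i$ have at most $0.021k$ neighbors outside $C_i$, vertices of $C_i^\circ$ have at most $2\eta k$, and vertices of $L$ have at most $0.981k$ neighbors in $C_i$.

\smallskip\noindent\emph{Gadgets.} Let $\kappa=\lceil1/\eta\rceil$ and $q=\max\{0,\lfloor|C_i^\circ|-k'\rfloor\}\le5\beta k$. Apply Lemma~\ref{lem:bundle} to $G[C_i^\circ]$. If $Y=\varnothing$, then $W=C_i^\circ$, and we get more than $q$ bundles. Otherwise $(W\cup Y,Y)$ is cross-complete in $H$. Lemma~\ref{lem:bind}(ii) with $c=r-1$ gives $|S|+|W|/r\ge|C_i^\circ|-k'$, so again there are at least $q$ bundles. Keep exactly $q$.

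Each vertex of $C_i\setminus C_i^\circ$ has at least $\eta k/2$ neighbors in $G$ inside $C_i^\circ$. Greedily make each of these vertices the center of a further disjoint star with $\kappa$ leaves in $C_i^\circ$. This is possible because all the bundles use $O(\eta^2k)$ vertices.

Form the gadgets by keeping three random edges of each star and two random edges of each matching. A given vertex becomes a leaf with probability at most $3\eta$. By Hoeffding's inequality, we may assume that every vertex is adjacent in $H$ to at most $4\eta k$ leaves. Moreover, $|C_i|-\nu_i=|C_i^\circ|-q\le k'+1$ and $|Z_i|\ge(1-\eta/2)k$.

\smallskip\noindent\emph{Bridges.} Let $P$ be the set of vertices $a$ such that $d(a,z)\ge0.99k$ for at least $0.9k$ vertices $z$. Take a maximal set of vertices $a_j\in P$ with $d(a_i,a_j)<0.97k$ for $i\ne j$. No $z$ has $d(a_j,z)\ge0.99k$ for two indices $j$, so there are at most $2r$ indices. Put $A_j=\{z\in L:d(a_j,z)\ge0.7k\}$. For $a\in P$, choose $j$ with $d(a,a_j)\ge0.97k$ and set $A(a)=A_j$. Then $|d(a,z)-d(a_j,z)|<0.04k$ for all $z$.

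Suppose that $A_i,A_j$ are disjoint, have size at least $k/3$, and satisfy $|A_i|+|A_j|\ge k+k'$. A maximal matching of $G$ between them has at least $(k-k')/2$ edges. Otherwise the unmatched vertices would contradict Lemma~\ref{lem:bind}(ii) with $c=1$. Choose $\lfloor(k-k')/(10r^2)\rfloor$ bridges from each of these matchings, keeping all bridges disjoint.

\smallskip\noindent\emph{Sampling.} By Hoeffding's and McDiarmid's inequalities and a union bound, the following holds with probability tending to $1$ as $p$ grows. Each of the sets
\[
C_i,\quad Z_i,\quad A_j,\quad N(u),\quad N(u)\cap C_i,\quad N(u)\cap N(v),\quad \{z:d(u,z)\ge0.99k\},
\]
the set of leaves in $N(u)$, and the set of edges in $N[u]$ has the same density in the sample as in $H$, up to an arbitrarily small error. Here $u,v$ range over sampled vertices and roots. The sample also contains a bridge from each of the matchings above. In particular, its popular vertices belong to $P$. The bounds above and Lemma~\ref{lem:bind}(i) leave a positive margin, depending only on $r$ and $\gamma$, in each of (F1)--(F6). The lemma follows.
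\end{proof}

A \emph{system} is a graph $\Gamma$ on $\Omega\cup Z_1\cup\dots\cup Z_m$, where $m\le2r$ and $|\Omega|=\ell k\le rk$, with \emph{capacities} $c:\Omega\to\{1,1/10\}$ such that:
\begin{itemize}
\item[(S1)] $|Z_i|=k+o(k)$, each vertex of $Z_i$ has degree $o(k)$, and each vertex has at most $0.99k$ neighbors in $Z_i$.
\item[(S2)] If $c(v)=1/10$, then $|N[v]|\le k/20$. If $c(v)=1$, then $|N[v]|\le D$, and the vertices of capacity $1$ in $N[v]$ span at most $(1-\beta/2)k^2/2$ edges.
\end{itemize}
A frame $R$ gives a system $\Gamma(R)$ as follows. Delete all edges inside clusters, contract each gadget to a vertex of capacity $1/10$, and make gadgets of the same cluster adjacent. Give the vertices of $L$ capacity $1$. By (F2),
\begin{equation}\label{eq:ell}
\ell=r-m+\sum_i\delta_i,\qquad\text{where}\quad\delta_i=1-\frac{|Z_i|+3\nu_i}k\in(0,\eta].
\end{equation}

A \emph{play} on $U\subseteq\Omega$ builds an independent set of a system. A vertex is \emph{blocked} if it is chosen or adjacent to a chosen vertex. At step $t$, let $U_t$ be the unblocked part of $U$, and choose some $v_t\in U_t$. Then, as long as some unserved class $Z_i$ has more than $k/1000$ blocked vertices, take such a class with the most blocked vertices and \emph{serve} it by choosing a uniformly random unblocked vertex in it. (This is the greedy rule of the cup game of Dietz and Sleator~\cite{DS}.) Let $X_t=U_t\setminus(U_{t+1}\cup N[v_t])$. Define the \emph{saving} by
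\[
s_t(v)=c(v)D-|N[v]\cap U_t|\ge0,\qquad s_t=s_t(v_t).
\]

\begin{lemma}\label{lem:serve}
A class has at least $k/500$ unblocked vertices when it is served. For every $t$,
\begin{equation}\label{eq:budget}
\sum_{j\le t}|X_j|\le\frac12\sum_{j\le t}s_j,\qquad
|U|-|U_{t+1}|\le D\sum_{j\le t}c(v_j)-\frac12\sum_{j\le t}s_j.
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta k$ bound the degrees in the classes $Z_i$, where $\delta=o(1)$. Fix an absolute constant $j\ge5$ with $r\delta^j=o(1)$. For each unserved class, let $y_i\ge0$ be the amount by which its number of blocked vertices exceeds $k/1000$, and put $\Phi=\sum y_i^j$. Just after $v_t$ is chosen, $\Phi\le(0.99k)^{j-1}D$. Serving a class with the largest value $y$ increases $\Phi$ by at most $-y^j+j\delta k(y+\delta k)^{j-1}$. This is nonpositive if $y\ge3j\delta k$, and at most $(4j\delta k)^j$ otherwise. There are at most $2r$ services, so $\Phi\le1.02(0.99k)^j$ throughout. Hence $y\le0.995k$, which proves the first assertion.

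By (S2), $v_t$ has at most $s_t$ neighbors in $\bigcup Z_i$. If $q$ classes have been served so far, then $qk/1000\le\sum s_t+q\delta k$, while $\sum|X_t|\le q\delta k$. This gives the first inequality. The second follows because step $t$ removes $c(v_t)D-s_t+|X_t|$ vertices.
\end{proof}

Let $u:U\to[0,\infty)$ and $\varepsilon^{1/5}\le\sigma\le\beta^2$. Put $M_t=\max_{U_t}u$ and
\[
g_t(v)=c(v)DM_t-u(N[v]\cap U_t)\ge s_t(v)M_t,\qquad
\bar g_t(v)=\min\{g_t(v),\sigma kM_t\}.
\]
Call $v\in U_t$ \emph{profitable} if $\bar g_t(v)>\sigma^4kM_t+100k(M_t-u(v))$. The \emph{$(u,\sigma)$-rule} chooses a profitable vertex if there is one, and a vertex of weight $M_t$ otherwise. Write $g_t=g_t(v_t)$ and $\bar g_t=\bar g_t(v_t)$. When $U_t=\varnothing$, we allow one fictitious step with $M_t=u(v_t)=\bar g_t=0$.

\begin{lemma}\label{lem:greedy}
{\rm(i)} If steps $t_0,\dots,\tau$ follow the $(u,\sigma)$-rule, then
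\[
k\sum_{t_0\le t<\tau}M_t\le\frac{u(U_{t_0})}4+3\sigma^{-4}\Bigl(\sum_{t_0\le t\le\tau}\bar g_t+\sum_{t_0\le t<\tau}|X_t|M_t\Bigr).
\]
{\rm(ii)} If the $(1,\beta^2)$-rule is followed from step $t_0$ until $U$ is exhausted, then the total saving of the whole play is at least $\beta^9|U_{t_0}|$.
\end{lemma}
\begin{proof}
A profitable step has $kM_t\le\sigma^{-4}\bar g_t$. A step followed by a profitable step with $M_{t+1}\ge M_t/2$ has $kM_t\le2\sigma^{-4}\bar g_{t+1}$. Call the other steps $t\in[t_0,\tau)$ with $M_t>0$ \emph{poor}. At any step with $M_t>0$ and no profitable vertex,
\begin{equation}\label{eq:poor}
z\in U_t,\quad u(z)\ge(1-\zeta)M_t,\quad 0\le\zeta\le\sigma^2
\quad\Longrightarrow\quad g_t(z)\le(\sigma^4+100\zeta)kM_t.
\end{equation}

Let $t$ be poor, and put $Y=\{y\in N[v_t]\cap U_t:u(y)\ge(1-\sigma^3)M_t\}$. Applying \eqref{eq:poor} to $v_t$ gives $c(v_t)=1$ and $|Y|\ge D-\sigma k$. Applying it to $y\in Y$ gives $c(y)=1$, and shows that $N[y]\cap U_t$ has at least $D-101\sigma k$ vertices of weight at least $(1-\sigma^2)M_t$. On the other hand, (S2) gives
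\[
\sum_{y\in Y}|N[y]\cap N[v_t]|\le(1-\beta/2+2\sigma)k^2.
\]
So there are at least $\beta k^2/4$ edges $yz$ with $y\in Y$, $z\in U_t\setminus N[v_t]$ and $u(z)\ge(1-\sigma^2)M_t$.

At most $D|X_t|$ of these edges have $z\in X_t$. For any other such edge we have $z\in U_{t+1}$, so step $t+1$ is not profitable, and \eqref{eq:poor} gives $s_{t+1}(z)\le\sigma k$. The edge contributes $1$ to $s_{t+1}(z)-s_t(z)$. Since savings are nonnegative and nondecreasing in $t$, each $z$ occurs in at most $\sigma k$ such edges over all poor steps. Therefore
\[
\frac{\beta k^2}4\sum_{t\text{ poor}}M_t\le2\sigma k\,u(U_{t_0})+D\sum_{t_0\le t<\tau}|X_t|M_t,
\]
and (i) follows.

For (ii), let $s$ be the total saving and $j$ the number of real steps from $t_0$ on. By (i) and \eqref{eq:budget}, $kj\le|U_{t_0}|/4+5\beta^{-8}s$. Also $|U_{t_0}|\le Dj+s/2$. These inequalities imply (ii).
\end{proof}

We can now prove the selection lemma. Put $\lambda_-=\lfloor10\ell\rfloor/10$ and $\lambda_+=\lceil10\ell\rceil/10$.

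\begin{lemma}\label{lem:select}
Every system has the following properties, where $T$ denotes a transversal of $Z_1,\dots,Z_m$.\\
{\rm(i)} There is an independent set $I\cup T$ with $I\subseteq\Omega$ and $c(I)\ge(1+\beta^{10})\ell$.\\
{\rm(ii)} There is a random function $x$ on $\Omega$ with $0\le x\le c$, $x(\Omega)\in\{\lambda_-,\lambda_+\}$ and $\E x(v)=1/k$ for all $v$, such that the following holds. For any functions $f_i=f_i(x)\in[1/2,1]$, we can couple $x$ with a random $T$ so that $\supp(x)\cup T$ is independent and
\[
\E[f_i\mathbf 1_{z\in T}]=\E[f_i]/|Z_i|\qquad(z\in Z_i).
\]
\end{lemma}
\begin{proof}
For (i), play on $\Omega$ by the $(1,\beta^2)$-rule. By Lemma~\ref{lem:greedy}(ii) and \eqref{eq:budget}, the total capacity is at least $(1+\beta^9/2)\ell k/D$. Complete the transversal in the unserved classes by Lemma~\ref{lem:IT}.

For (ii), to \emph{stop} a play at $\lambda\in\{\lambda_-,\lambda_+\}$ means to end it as soon as the total capacity reaches $\lambda$. We then set $x(v_t)=c(v_t)$, reduce the last value so that $x(\Omega)=\lambda$, and put $x=0$ elsewhere. Consider the randomized strategies that always stop at $\lambda_-$ or $\lambda_+$ and have $\E x(\Omega)=\ell$.

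\begin{claim}\label{cl:uniform}
One of these strategies has $\E x(v)=1/k$ for all $v\in\Omega$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:uniform}]
The vectors $\E x$ form a compact convex set. By separation, it suffices to achieve $k\,\E\sum_v x(v)u(v)\ge u(\Omega)$ for each $u:\Omega\to\mathbb R$. If $\ell\le1/10$, choose a heaviest vertex with probability $10\ell$. Assume that $\ell>1/10$.

We shall specify $\sigma$ and $\rho$ with $\max\{\sigma,10\varepsilon\ell\}\le\rho\le\ell/2$. Let $U$ consist of the $\lceil(\ell-\rho)k\rceil$ heaviest vertices. After adding a constant to $u$, we may assume that $u\ge0$ on $U$ and $u\le0$ elsewhere. It is then enough to reach the value $u(U)$. By \eqref{eq:budget}, a play that exhausts $U$ has total capacity
\begin{equation}\label{eq:fill}
\text{at least }\ell-2\rho,\quad\text{and at least }\lambda_+\text{ if its total saving is at least }4\rho k.
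\end{equation}

The \emph{main play} follows the $(u,\sigma)$-rule while the total saving of the previous steps is less than $4\rho k$, and afterwards chooses heaviest vertices. Let $e$ be the step at which the capacity reaches $\ell$, or the fictitious step if it never does. Let $\tau\le e$ be the last step governed by the rule. Put $x_t=c(v_t)$ for $t<e$ and $x_e=\ell-\sum_{t<e}x_t$. Define $\theta=M_e$, $y_t=g_t-s_tM_t\ge0$, and
\[
W=k\sum_{t\le e}x_tu(v_t),\qquad \Sigma=k\sum_{t\le e}x_tM_t,\qquad
P=\sum_{t<e}\Bigl(y_t+\frac{s_t}2(M_t-\theta)\Bigr)+\frac{\theta\rho k}2.
\]
For $t<e$, the sum of $u-\theta$ over $U_t\setminus U_{t+1}$ is at most $(x_tD-s_t+|X_t|)(M_t-\theta)-y_t$. On $U_e$ we have $u\le\theta$. The sequence $M_t$ is nonincreasing and $|U|\le(\ell-\rho/2)k$, so partial summation with \eqref{eq:budget} gives
\begin{equation}\label{eq:upper}
u(U)\le(1+\varepsilon)\Sigma-P.
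\end{equation}

Since $\sum_{t<\tau}s_t<4\rho k$, we have $\sum_{t<\tau}g_t\le8P$, and hence $\sum_{t<\tau}|X_t|M_t\le4P$. We also have $\rho kM_\tau\le2P$. This is clear if $\tau=e$, and otherwise it follows from $\sum_{t\le\tau}s_t\ge4\rho k$. Thus $\sum_{t\le\tau}\bar g_t\le10P$. Lemma~\ref{lem:greedy}(i) and \eqref{eq:upper} now give
\begin{equation}\label{eq:Sigma}
k\sum_{t<\tau}M_t\le\frac{1+\varepsilon}4\Sigma+42\sigma^{-4}P,
\qquad\text{and so}\qquad
\Sigma\le\Bigl(60\sigma^{-4}+\frac{3\ell}\rho\Bigr)P.
\end{equation}
In particular, $\varepsilon\Sigma\le0.4P$. The definition of a profitable vertex gives $W\ge\Sigma-P/10$. Consequently, in every outcome,
\begin{equation}\label{eq:surplus}
W\ge u(U)+P/2.
\end{equation}
If a play reaches capacity $\lambda_+$, then stopping it at an independent random $\lambda\in\{\lambda_-,\lambda_+\}$ with mean $\ell$ has expected value $W$. It remains to secure enough capacity. Let $\varphi=10(\ell-\lambda_-)$.

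\smallskip\noindent\textbf{Case 1:} $\ell<\beta^{-20}$ and $\varphi>\beta^{42}$.

Take $\rho=\sigma=\beta^{43}$. By \eqref{eq:fill}, the capacity exceeds $\lambda_-$. It is a multiple of $1/10$, so it reaches $\lambda_+$.

\smallskip\noindent\textbf{Case 2:} $\ell<\beta^{-20}$ and $\varphi\le\beta^{42}$.

Take $\rho=\sigma=\beta^{10}$. With probability $1-\varphi$, use the main play and stop at $\lambda_-$. With probability $\varphi$, play on $U$ by the $(1,\beta^2)$-rule and stop at $\lambda_+$. Both are possible by \eqref{eq:fill} and Lemma~\ref{lem:greedy}(ii). The loss relative to $W$ is at most $2\varphi\Sigma$, which is at most $P/2$ by \eqref{eq:Sigma}.

\smallskip\noindent\textbf{Case 3:} $\ell\ge\beta^{-20}$.

Take $\rho=20$ and $\sigma=\beta^2$. Let $t^*$ be the first step before which the capacity is at least $\ell-\beta^{-10}$. If the saving has reached $4\rho k$ before $t^*$, continue the main play. Otherwise switch at $t^*$ to the $(1,\beta^2)$-rule. By \eqref{eq:budget}, $|U_{t^*}|\ge\beta^{-10}k/2$. So Lemma~\ref{lem:greedy}(ii) and \eqref{eq:fill} show that the capacity reaches $\lambda_+$ in either event.

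If we switch, compare with any continuation of the main play. There $t^*\le\tau$, and the steps from $t^*$ on contribute at most $\beta^{10}\Sigma$ to $\Sigma$. The first inequality in \eqref{eq:Sigma} then gives $\Sigma\le60\beta^{-8}P$. Hence these steps contribute at most $P/2$ to $W$. By \eqref{eq:surplus}, the steps before $t^*$ already have value at least $u(U)$.
\end{proof}

Use the strategy from the claim. Each vertex of $\Omega$ is chosen with probability at most $10/k$. By Lemma~\ref{lem:serve}, each vertex of a class is chosen with probability at most $500/k$. By (S1), each $z\in Z_i$ has a chosen neighbor with probability $o(1)$. Markov's inequality shows that $Z_i$ is served with probability $o(1)$. So $z$ is in fact chosen with probability $o(1/k)$, and
\[
d_z=\E[f_i]/|Z_i|-\E[f_i\mathbf 1_{z\text{ chosen}}]\in[0,2/k],\qquad
\sum_{z\in Z_i}d_z=\E[f_i\mathbf 1_{Z_i\text{ unserved}}].
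\]

Let $q=2\lceil k/2000\rceil$. We seek a random set $K_i$ of $q$ unblocked vertices of $Z_i$, taken to be empty if $Z_i$ is served, with $\E[f_i\mathbf 1_{z\in K_i}]=qd_z$ for all $z$. By separation, it suffices to show that for each ordering of $Z_i$ some choice satisfies $\E[f_i|K_i\cap X|]\ge q\sum_{z\in X}d_z$ for all initial segments $X$. Take the first $q$ unblocked vertices. If $|X|\ge2q$, then $K_i\subseteq X$ and the inequality holds. If $|X|<2q$ and $Z_i$ is unserved, then $K_i$ contains at least half of the unblocked vertices of $X$. The expectation is then at least $|X|/5\ge2q|X|/k$, as required.

Finally, given all the $K_i$, complete $T$ by the random transversal of Lemma~\ref{lem:IT}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We need three auxiliary theorems. The first two concern a frame $R$, and the third transfers them to $G$.

A \emph{blow-up} of $R$ in $G$ consists of $b$ disjoint copies of each item, such that the special pairs within each copy are edges of $G$, and all copies of two distinct nonadjacent vertices of $R$ are adjacent in $G$.

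In a sequence of vertices of $R$, two positions at distance less than $r$ are \emph{tied} if their entries are equal or adjacent. The sequence is a \emph{walk} if tied entries always form a special pair, and no vertex occurs twice in a component of the graph of ties. Giving each component its own copy of the relevant item turns a walk of length at least $2r-2$ into a chain in any large blow-up.

A \emph{slot} is a residue class of positions modulo $r$. If a word is written into the positions of $q$ of the slots, then two of its letters end up at distance less than $r$ exactly when their distance in the word is less than $q$.

\begin{theorem}\label{thm:cover}
For each frame $R$ there is $C$ such that every blow-up of $R$ contains at most $C$ disjoint chains covering all but at most $C$ of its vertices.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:select}(ii) to $\Gamma(R)$. At most one gadget of $C_i$ lies in $\supp(x)$. Let $x_i$ be its value, or $0$ if there is none. With $\delta_i$ from \eqref{eq:ell}, take
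\[
f_i=1-3x_i-\delta_i\,\frac{x(\Omega)+m-r}{\ell+m-r}.
\]
Since $r-m\le x(\Omega)\le\ell+1/10$, we have $1/2\le f_i\le1-3x_i$. Also $\E f_i=|Z_i|/k$.

Define \emph{rates} by $y(v)=x(v)$ for $v\in L$, by $y(J)=4x(J)$ for a gadget $J$, and by $y(z_i)=f_i$ for the vertex $z_i\in T\cap Z_i$. The rates sum to $r$. If the rate of a gadget is shared equally among its vertices, then every vertex of $R$ has expected rate $1/k$.

Fix an outcome. The vector $y$, indexed by $\supp(x)\cup T$, lies in the product of intervals and triangles given by $y\ge0$, $y(v)\le1$ and $y(z_i)+\frac34y(J_i)\le1$. Here $J_i$ is the gadget chosen in $C_i$, if any. Write $y$ as a convex combination of extreme points of the slice of this product with sum $r$. An extreme point lies on an edge of the product, so each factor contributes a multiple of $1/3$ to the sum. In particular, $z_i$ and $J_i$ do not both have positive rate. Replace any gadget of rate at most $1$ by a uniformly random one of its vertices. We obtain mutually nonadjacent gadgets of rate $4/3$, vertices of rate $1$, and at most one vertex $w$ of rate $1/3$ or $2/3$.

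We realize these rates by a walk of period $3r$. Give each vertex of rate $1$ its own slot. Give each claw a slot in which its three leaves take turns. Now list the matching gadgets, the centers of the claws, and $3y(w)$ copies of $w$. The length of the list is divisible by $3$. Split it into triples, keeping the copies of $w$ together. A triple containing $j$ matching gadgets receives $j+1$ slots, filled periodically by the word
\[
\begin{array}{ll}
j=0: & *\,*\,*\\
j=1: & a_1a_2*a_3a_4\,*\\
j=2: & a_1a_2b_1b_2a_3a_4b_3b_4\,*\\
j=3: & a_1a_2b_1b_2c_1c_2a_3a_4b_3b_4c_3c_4.
\end{array}
\]
Here $a_1a_2$ and $a_3a_4$ are the special pairs of the first matching gadget, and similarly for $b$ and $c$. The asterisks stand for the other members of the triple. Exactly $r$ slots are used. The only ties are the displayed special pairs and those between a center and two of its leaves. So this is a walk, and each gadget of rate $4/3$ has each of its vertices exactly once per period.

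Thus the all-ones vector on $V(R)$ is a nonnegative combination, with coefficients $\alpha_j$, of the count vectors of such periods. In a blow-up with $b$ copies, repeat period $j$ a total of $\alpha_jb-O(1)$ times. Assign a whole copy to each use of a gadget at rate $4/3$. The four vertices of a gadget have equal remaining demands, and all remaining occurrences are untied, so the other copies can be assigned to them.
\end{proof}

A \emph{window} is an independent set of $r$ vertices of $R$. A walk \emph{joins} two ordered windows if it begins with one and ends with the other. Reversal and concatenation show that being joined is an equivalence relation, and each ordering is joined to its rotations. Let $\Lambda\le\mathbb Z^{V(R)}$ be generated by the differences of the count vectors of two walks that have the same initial ordered window and the same final one. We identify vertices with unit vectors and write $\equiv$ for congruence modulo $\Lambda$. (For lattices as divisibility obstructions, see~\cite{KM}.)

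\begin{theorem}\label{thm:connect}
In a frame, any two ordered windows are joined by a walk, and $\Lambda=\mathbb Z^{V(R)}$.
\end{theorem}
\begin{proof}
By (F1), the closed neighborhoods of $r-1$ vertices never cover $R$. Hence every independent set of size at most $r$ lies in a window, and every walk can be extended at either end without new ties.

Comparing one and two repetitions of a window shows that the sum of its vertices is $\equiv0$. Call a window \emph{null} if each of its vertices is $\equiv0$. Call two windows \emph{equivalent} if both or neither are null, and every ordering of either is joined to some ordering of the other. Two windows $S+x$ and $S+y$ are equivalent, since $x\equiv y$ and $y$ can take over the slot of $x$.

Call a window \emph{flexible} if it is null and all its orderings are joined. Equivalence preserves flexibility, and two flexible windows joined by a walk are equivalent. It suffices to show that some window is flexible and that all windows are equivalent.

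\begin{claim}\label{cl:flex}
{\rm(i)} If $S+x$ and $S+y$ are distinct windows and $xy$ is a special pair or a nonedge, then both windows are flexible.\\
{\rm(ii)} Some window is flexible.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:flex}]
In a periodic walk on $S+x$, we can insert $y$ just after an occurrence of $x$, or replace that occurrence by $y$. Hence $x\equiv y\equiv0$. Now let $s\in S$, and write an ordering as $xPsQ$. The sequence
\[
(xPsQ)(xPyQ)(sPyQ)(xPsQ)
\]
is a walk. Comparing it with the periodic walk gives $2y\equiv x+s$, so $s\equiv0$. Its first three blocks, followed by $sPxQ$, transpose $x$ and $s$. This proves (i).

For (ii), apply Lemma~\ref{lem:select}(i) to $\Gamma(R)$. Suppose that $I$ contains $p$ vertices of $L$ and $g$ gadgets. By \eqref{eq:ell}, $m+p+g/10>r$. If $m+p>r$, then (i) applies to an independent set of size $r+1$. If $m+p=r$, then $g\ge1$, and (i) applies after a special pair replaces the vertex of $T$ in its cluster.

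Otherwise $g>10$. Take one special pair from each of five gadgets in $I$. Their closed neighborhoods cover fewer than $6D$ vertices, so we can greedily find an independent set of $r-6$ vertices outside these neighborhoods. Add one vertex from each pair to get an independent set $Y$ of size $r-1$, and extend it to a window $Y+v$.

Take any ordering of this window that starts with $v$. Fix one pair $xx'$ with $x\in Y$, and let $s\in Y\setminus\{x\}$. Choose three other pairs $aa',bb',cc'$ with $a,b,c\in Y\setminus\{s\}$ occurring in this order. Fill the four slots of $v,a,b,c$ with four repetitions of
\[
v\,ab\,(cc'aa'bb')^j\,cc'a'a\,bc,
\]
followed by $vabc$, and fill the other slots periodically. This is a walk from the ordering to itself. For large $j$, it has a long stretch without $v$. There we can carry out the modifications from (i), using $xx'$ and the other $r-4$ slots. They show that $x\equiv s\equiv0$ and that $x,s$ can be transposed. Since $s$ was arbitrary, also $v\equiv0$. The transpositions and rotations give all orderings, so $Y+v$ is flexible.
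\end{proof}

An \emph{obstruction} is a tuple $(S,a,a',b,b')$ such that $|S|=r-2$ and $S+a+a'$, $S+b+b'$ are inequivalent windows.

\begin{claim}\label{cl:meet}
If two inequivalent windows contain a set $S'$, then there is an obstruction with $S\supseteq S'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:meet}]
Choose inequivalent windows $I,J\supseteq S'$ with $S=I\cap J$ as large as possible. Let $j=r-|S|\ge2$ and $U=V(R)\setminus N[S]$, so $|U|\ge(j-1)D$. Extend $I\setminus S$ to a maximal independent set $I'$ of $R[U]$, of size $j+e$. If $z\in U$ and $|N[z]\cap I'|\le e+1$, then $S+z$ lies in a window equivalent to $I$. If $q$ vertices of $U$ fail this inequality, then $|U|+(e+1)q<(j+e)D$, so $q<D$. The same holds for $J$. By maximality of $S$, every vertex of $U$ fails for $I$ or for $J$. Hence $|U|<2D$ and $j=2$.
\end{proof}

An obstruction forces an almost complete bipartite graph with about $k$ vertices on each side.

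\begin{claim}\label{cl:biclique}
Given an obstruction, put $A^*=N(b)\cap N(b')$ and $B^*=N(a)\cap N(a')$.\\
{\rm(i)} $|A^*\cup B^*|\ge2k-o(k)$. Each vertex of $S\cap L$ has $o(k)$ neighbors in $A^*\cup B^*$, and any two such vertices have $o(k)$ common neighbors.\\
{\rm(ii)} There are disjoint subsets $A'\approx A^*$ and $B'\approx B^*$ of $L$, with $a,a'\in A'$ and $b,b'\in B'$, such that $N(z)\approx B^*$ for $z\in A'$ and $N(z)\approx A^*$ for $z\in B'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:biclique}]
Let $F=\{a,a',b,b'\}$ and $U=V(R)\setminus N[S]$. The pairs $aa'$ and $bb'$ lie in different components of the complement of $R[U]$. Hence
\begin{equation}\label{eq:U}
U\subseteq A^*\cup B^*.
\end{equation}

We use the private-clique count of Fajtlowicz~\cite{Faj}, which is also central in~\cite{LY}. For $s\in S$, let $Q_s=\{z:N[z]\cap(S\cup F)=\{s\}\}$. This is a clique. Otherwise we could replace $s$ by two vertices of $Q_s$, and the resulting set would form a window with each vertex of $F$, making our two windows equivalent. By \eqref{eq:U}, every vertex outside the sets $Q_s$ has at least two vertices of $S\cup F$ in its closed neighborhood. So $2|R|-\sum|Q_s|\le(r+2)D$, that is,
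\[
\sum_{s\in S}(D-|Q_s|)\le2D.
\]
Let $S_1=\{s:|Q_s|\ge(1-\beta/5)k\}$ and $S_0=S\setminus S_1$. Then $|S_0|\le11/\beta$. By (F2)--(F4), each $Q_s$ with $s\in S_1$ lies in a cluster $C(s)$, and these clusters are distinct. In particular, $S\cap L\subseteq S_0$.

Let $\Omega'$ consist of the vertices outside these clusters and the gadgets inside them. By (F2), $|\Omega'|\ge(|S_0|+2)k$. Take $w\in\Omega'$ disjoint from $N[S_0]$. For each $s\in S_1$ whose cluster does not contain $w$, at least $k/200$ vertices of $Q_s$ are neither centers nor adjacent to $w$. By (F3) and Lemma~\ref{lem:IT}, these sets have an independent transversal. Replace the vertices $s$ by its members, one at a time. This gives another obstruction with the same $F$. If $w$ is a vertex, then \eqref{eq:U} for the new obstruction gives $w\in A^*\cup B^*$.

Suppose that $w$ is a gadget in $C(s)$ with no leaf in $N[F]$. Let $S^-$ be the new set $S$ without $s$. Then $(S^-+y,a,a',b,b')$ is an obstruction for every leaf $y$ of $w$. If two leaves $x,y$ form a special pair, then the walk
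\[
(S^-,a,a',y)(S^-,x,b,b')
\]
joins two windows that are flexible by Claim~\ref{cl:flex}(i), a contradiction.

So $w$ is a claw. Let $x$ be its center and $y,y'$ two of its leaves. Suppose that $x\notin A^*\cup B^*$, say $x\notin N[a]\cup N[b]$. Take any ordering of $S^-+y+a+a'$ that starts with $a'$. Keep $S^-$ fixed, and fill the other three slots in successive rounds with
\[
(a',a,y),\qquad(x,b,y'),\qquad(b',b,y').
\]
This is a walk, whose only ties are $yx$ and $xy'$. The same construction works with the two sides exchanged. The rounds $(a',a,y),(x,a,y'),(a',a,y')$ show that $x\equiv a'$, and likewise $x\equiv b'$. Since each window has sum $\equiv0$, also $a\equiv b$. Hence the two windows are equivalent, a contradiction. We conclude that $x\in A^*\cup B^*$.

By (F5), only $o(k)$ gadgets have a leaf in $N[F]$. The members of $\Omega'$ are disjoint, so
\[
(|S_0|+2)k\le|N[S_0]|+|(A^*\cup B^*)\setminus N[S_0]|+o(k).
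\]
But $\sum_{s\in S_0}|N[s]|\le|S_0|D=|S_0|k+o(k)$ and $|A^*|,|B^*|\le D$. This proves (i). It also shows that $A^*$ and $B^*$ have size $k+o(k)$, that $|A^*\cap B^*|=o(k)$, and that $N(a)\approx N(a')\approx B^*$ and $N(b)\approx N(b')\approx A^*$.

For (ii), suppose that $z\in A^*\setminus N[a]$ lies outside $N[S']$ for some obstruction $(S',a,a',b,b')$. Then $(S',a,z,b,b')$ is an obstruction, so (i) gives $N(z)\approx N(a)\approx B^*$. The symmetric statement holds for $B^*$.

Since $|U|\ge D$, we may assume by \eqref{eq:U} that $|U\cap A^*|\ge k/2$. Almost all vertices of $U\cap A^*$ have $N(z)\approx B^*$, so almost all vertices of $B^*$ have at least $0.4k$ neighbors in $U$. These vertices lie in no $C(s)$, by (F3) and because $U\cap Q_s=\varnothing$. Almost all of them also avoid $N[S_0]$. The transversal argument above then puts each of them outside $N[S']$ for a suitable obstruction. Thus $N(z)\approx A^*$ for almost all $z\in B^*$, and by averaging $N(z)\approx B^*$ for almost all $z\in A^*$. This gives $A'$ and $B'$. A cluster meeting $A'\cup B'$ would contain at least $0.9k$ vertices of each by (F3), which is impossible.
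\end{proof}

Suppose for a contradiction that there is an obstruction, with windows $I=S+a+a'$ and $J=S+b+b'$. Call two nonadjacent vertices of $L$ \emph{twins} if they have at least $k/2$ common neighbors. By Claims~\ref{cl:meet} and~\ref{cl:biclique}(i), all windows containing a given pair of twins are equivalent.

Choose $a''\in A'\setminus N[\{a,a'\}]$. Then $|N[\{a,a',a''\}]|<2D$, so this triple extends greedily to an independent set of size $r+1$. Hence some flexible window contains the twins $a,a'$, and $I$ is flexible. Similarly, $J$ is flexible.

The vertices $a$ and $b$ are popular. The sets $A=A(a)\supseteq A'$ and $B=A(b)\supseteq B'$ from (F6) are disjoint by (F1). We show that every window containing a vertex $z\in A$ is equivalent to $I$. The vertex $z$ has at least $0.59k$ neighbors in $B^*$, so $A'\setminus N[\{z,a,a'\}]$ contains a pair of twins. This pair lies in a window with $a,a'$ and in a window with $z$. Thus some window containing $z$ is equivalent to $I$.

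If another were not, Claim~\ref{cl:meet} would give a second obstruction whose set $S$ contains $z$. Let $A'',B''$ be its sets from Claim~\ref{cl:biclique}(ii). Then $z$ has $o(k)$ neighbors in $A''\cup B''$. A common vertex of $A'$ and $A''\cup B''$ would give $B^*\approx A''$ or $B^*\approx B''$, so there is none. Hence $A'$ contains a pair of twins outside the closed neighborhoods of the four distinguished vertices of the second obstruction. Both windows of that obstruction are then equivalent to windows containing this pair, a contradiction. By symmetry, every window meeting $B$ is equivalent to $J$.

It remains to find a walk that starts at a vertex of $A$ and ends at a vertex of $B$. Extending it by $r-1$ entries at each end then joins a flexible window equivalent to $I$ to one equivalent to $J$, which is the desired contradiction.

If $|A|+|B|\ge2k$, the bridge from (F6) is such a walk. Otherwise modify $\Gamma(R)$ as follows. Remove $A\cup B$ from $\Omega$, and add $A'$ and $B'$ as two new classes, deleting all edges inside $A'\cup B'$. By Claim~\ref{cl:biclique}(ii) and (F6), this is a system. Its parameter $\ell$ exceeds $r-2-m$. Lemma~\ref{lem:select}(i) gives an independent set consisting of vertices $x\in A'$ and $y\in B'$, one vertex from each $Z_i$, and at least $r-1-m$ members of $\Omega$. Replace each chosen gadget, together with the chosen vertex of its cluster, by one of its special pairs. Apart from $x$ and $y$, we now have at least $r-1$ vertices. Placing $r-1$ of them between $x$ and $y$ gives the required walk.
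\end{proof}

We finish with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. As in Lang~\cite{Lang}, we work inside blow-ups of random samples.

A \emph{connector} for two disjoint ordered $(r-1)$-cliques of $G$ is a sequence of further vertices which, placed between them, forms a chain. An \emph{absorber} for $v$ is a family of disjoint chains in $G-v$ whose vertices, together with $v$, can be rearranged into disjoint chains with the same pairs of ends.

\begin{theorem}\label{thm:transfer}
There are $N$ and $\xi>0$, depending only on $r$ and $\gamma$, such that every sufficiently large graph $G$ of order $n$ with $\bind(G)\ge r-1+\gamma$ has a partition into items satisfying {\rm(i)} and {\rm(ii)}, and satisfies {\rm(iii)}.\\
{\rm(i)} For any two disjoint ordered $(r-1)$-cliques, $N$ independent uniform items contain a connector with probability at least $\xi$.\\
{\rm(ii)} For any vertex, $N$ independent uniform items contain an absorber with probability at least $\xi$.\\
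{\rm(iii)} If $\mu>0$ and $n$ is also large in terms of $\mu$, then at most $\mu n$ disjoint chains cover all but $\mu n$ vertices.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sample} with $\mu=1/2$, taking the given vertices as roots. Label the vertices within each item. Color each $p$-tuple of items by the kinds of the items, their special pairs, and all adjacencies among their vertices and to the roots. There are boundedly many colors. By Lemma~\ref{lem:array}(i), a random array of $N=pb$ items is, with probability bounded away from zero, a blow-up of a frame $R$ in which all copies of a vertex have the same adjacencies to the roots. Each root has fewer than $D$ nonneighbors among the vertices of $R$, so roots may take part in greedy extensions. There are finitely many frames on $p$ items, so we can fix $b$ large enough for the constructions below.

For (i), extend the first clique forward and the second backward by $r$ vertices of $R$ each. Join the resulting ordered windows by Theorem~\ref{thm:connect}.

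For (ii), let $v$ be the root. Greedily choose an ordered independent set $S$ of $r-1$ vertices of $R$ that are adjacent to $v$ in $G$, and extend it to a window $S+x$. By Theorem~\ref{thm:connect}, there are walks $W_j,W_j'$ with the same ends such that the $W_j'$ together contain the same multiset of vertices as the $W_j$ and one extra $x$. Repeating the first and last windows makes the ends untied. The families
\[
\{SxS,W_1,W_2,\dots\}\quad\text{and}\quad\{SvS,W_1',W_2',\dots\}
\]
use each vertex of $R$ equally often. Add the same long periodic walks on windows to both, so that each vertex of $R$ has many untied occurrences outside the ends. Realize the ends identically in the two families, and realize all components containing a tie on separate fresh copies. Use the vertices spent on ties in one family for untied entries in the other. The remaining entries can then be realized on the same vertices in both families. This gives an absorber.

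For (iii), apply Lemmas~\ref{lem:sample} and~\ref{lem:array}(ii) with $\mu/100$ in place of $\mu$ and with $b$ large. All but $\mu n/2$ vertices are covered by at most $n/b$ disjoint blow-ups of frames on $p$ items. Apply Theorem~\ref{thm:cover} to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma\le1$. Take $N$ and $\xi$ from Theorem~\ref{thm:transfer}, then choose $\alpha>0$ sufficiently small and $n_0$ sufficiently large. Let $n=|G|\ge t\ge n_0$. A random $N$-tuple of items meets a given set $X$ with probability at most $4N|X|/n$. So connectors and absorbers exist avoiding any $2\sqrt\alpha\,n$ prescribed vertices. Each has at most $4N$ vertices.

Suppose first that $t\le\sqrt\alpha\,n$. Set aside $4N$ vertices, take disjoint absorbers for them, and link these into one chain by connectors. By Lemma~\ref{lem:bind}(i), any $r-1$ vertices have at least $\gamma n/r$ common neighbors. So we can extend the chain greedily to $t-4N$ vertices. Close it with a connector, and absorb as many of the vertices set aside as are needed to reach length $t$.

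Now let $t>\sqrt\alpha\,n$. Sample $\lceil\alpha n\rceil$ random $N$-tuples of items. On each, choose at random one of the boundedly many families of disjoint vertex sequences. Such a family is an absorber for a given vertex with probability at least some $\xi'>0$ that does not depend on $\alpha$. The expected number of intersecting pairs of tuples is $O(N^2\alpha^2n)$. Discard the intersecting tuples and the families that absorb no vertex. By Chernoff's and Markov's inequalities, there is an outcome in which every vertex retains at least $\alpha^2n$ absorbers. Link all retained chains into one chain $P_0$ with $O(\alpha n)$ vertices.

In the same way, find at most $\alpha^3n$ disjoint $N$-tuples of items outside $P_0$ such that any two disjoint ordered $(r-1)$-cliques have a connector in at least $\alpha^4n$ of them. Let $B$ be their union.

By Lemma~\ref{lem:bind}(iii), the graph $G-P_0-B$ has binding number at least $r-1+\gamma/2$. Theorem~\ref{thm:transfer}(iii) covers all but $\alpha^5n$ of its vertices by at most $\alpha^5n$ chains. Discard or shorten some of these so that, together with $P_0$, they have between $t-\alpha^2n$ and $t-\alpha^2n/2$ vertices. Link them and $P_0$ cyclically, using a new tuple of $B$ for each connection. This adds fewer than $\alpha^2n/2$ vertices. Finally, use distinct absorbers in $P_0$ to insert unused vertices until the length is exactly $t$.

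If $t=n$ and $r$ divides $n$, consecutive blocks of $r$ vertices form a $K_r$-factor.

For sharpness, take the complete $r$-partite graph with parts of sizes $k+1,k-1,k,\dots,k$. Its binding number is $r-1-r/(k+1)$. It has an independent set containing more than a proportion $1/r$ of its vertices, so it contains neither a $K_r$-factor nor the $(r-1)$th power of a Hamilton cycle.
\end{proof}

\end{document}
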